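# A short proof of the annealed Calderón–Zygmund estimates on $C^1$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Xu obtained weighted annealed Calderón–Zygmund estimates for elliptic systems with stationary random coefficients on $C^1$ domains, uniformly in the size of the domain. We give a short proof that starts from the spectral gap inequality. One test function bounds the local energy at scale $s$ by the data and a small random multiple of the local energy at scale $2s$, and this inequality is iterated. The proof needs no large-scale regularity, two-scale expansion, sharp corrector bound or interpolation, and it also gives the resolvent estimates. For unbounded domains the original statement is false without further hypotheses; we give counterexamples and prove a corrected version.

## 1 Introduction

### 1.1 Motivation and main results

Calderón–Zygmund estimates that are uniform in the scale have been a basic tool of homogenization since the work of Avellaneda and Lin [2]. For random coefficients their most convenient form is the *annealed* one of [5, 12], in which a stochastic moment is taken before the spatial norm. Wang and Xu [17] established this form on $C^1$ domains, with Muckenhoupt weights. Our purpose is to give a simpler proof of their theorem.

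Let $d\ge2$, and let $a$ be a stationary random coefficient field on $\mathbb R^d$, not necessarily symmetric, with
$$\xi\cdot a(x)\xi\ge\lambda|\xi|^2,\qquad |a(x)\xi|\le\lambda^{-1}|\xi|.\tag{1.1}$$
The upper bound is on the whole matrix, which is how it is used in [17]. The notation is scalar, but every argument applies to systems. Writing $\langle\cdot\rangle$ for the expectation, we assume the spectral gap inequality
$$\big\langle(X-\langle X\rangle)^2\big\rangle\le\lambda_1\Big\langle\int_{\mathbb R^d}\Big(\frac1{|B_1|}\int_{B_1(x)}\Big|\frac{\partial X}{\partial a}\Big|\Big)^2dx\Big\rangle\tag{1.2}$$
for functionals $X$ of $a$. We also assume that, for some $\sigma\in(0,1)$,
$$\big\langle\|a\|_{C^{0,\sigma}(B_1)}^m\big\rangle\le\lambda_2(m)\qquad\text{for all }1\le m<\infty.\tag{1.3}$$

**Definition 1.1.** Let $R>0$ and $\varrho:(0,1)\to(0,1)$. A domain $\Omega$ is *$C^1$ at scale $R$ with modulus $\varrho$* if the following holds for every $\tau\in(0,1)$. Whenever a ball $B$ of radius at most $\varrho(\tau)R$ meets $\partial\Omega$, there are orthonormal coordinates and a $\tau$-Lipschitz function $\varphi$ on $\mathbb R^{d-1}$ with $\Omega\cap B=\{x_d>\varphi(x')\}\cap B$.

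A bounded $C^1$ domain of diameter $R_0$ is $C^1$ at scale $R_0$, with a modulus that does not change under dilations.

We consider the Dirichlet problem
$$-\nabla\cdot a\nabla u=\nabla\cdot f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{1.4}$$
where $f$ is random and almost surely square integrable. Let $V$ be the closure of $\nabla C_c^\infty(\Omega)$ in $L^2(\mathbb R^d)$. The solution is the unique $\nabla u\in V$ with $a\nabla u+f\perp V$, and we write $\nabla u=T_af$.

**Theorem 1.2** (weighted annealed Calderón–Zygmund estimates). *Assume (1.1)–(1.3), and let $\Omega$ be a bounded $C^1$ domain of diameter $R_0\ge1$. For $1<p<\bar p<\infty$, $1<q<\infty$ and $\omega\in A_q$,*
$$\Big(\int_\Omega\langle|\nabla u|^p\rangle^{q/p}\omega\Big)^{1/q}\le C\Big(\int_\Omega\langle|f|^{\bar p}\rangle^{q/\bar p}\omega\Big)^{1/q}.\tag{1.5}$$
*The constant depends only on $d,\lambda,\lambda_1,\lambda_2,\sigma,p,\bar p,q,[\omega]_{A_q}$ and the modulus of $\Omega$ at scale $R_0$. It does not depend on $R_0$.*

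For unbounded domains we use two conditions. The first says that the complement is thick:
$$|B_t(x)\setminus\Omega|\ge c_0|B_t|\qquad\text{for all }x\in\partial\Omega,\ t>0.\tag{T}$$
The second is the constant-coefficient estimate. It asks for a nondecreasing function $N$ such that, for every constant matrix $b$ satisfying (1.1) with $\lambda^3$ in place of $\lambda$,
$$\int|T_bf|^2w\le N([w]_{A_2})\int|f|^2w\qquad\text{for all }f\in L^2,\ w\in A_2.\tag{H}$$

**Theorem 1.3** (unbounded domains). *Assume (1.1)–(1.3).*

*(a) Estimate (1.5) holds in half-spaces and in $\mathbb R^d$. More generally, it holds if $\Omega$ is $C^1$ at scale $1$ and satisfies (T) and (H); then $C$ depends on $\Omega$ through $\varrho$, $c_0$ and $N$.*

*(b) Let $\Omega$ be an exterior $C^1$ domain. If $d=2$, then (1.5) holds. If $d\ge3$, it holds for $\omega=1$ and $\frac d{d-1}<q<d$. Here $C$ also depends on $\Omega$.*

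Now let either $\mu>0$, or let $a$ be symmetric and $\mu\in\mathbb C\setminus\{0\}$ with $|\arg\mu|<\pi-\theta$, where $\theta\in(0,\pi/2)$. Let $u\in H_0^1(\Omega)$ solve
$$\mu u-\nabla\cdot a\nabla u=g+\nabla\cdot f\quad\text{in }\Omega.\tag{1.6}$$
Write $\|h\|_{p,q,\omega}=(\int\langle|h|^p\rangle^{q/p}\omega)^{1/q}$.

**Theorem 1.4** (resolvent estimates). *Assume (1.1)–(1.3). For the exponents and weights of Theorem 1.2,*
$$\nu^2\|u\|_{p,q,\omega}+\nu\|\nabla u\|_{p,q,\omega}\le C\big(\|g\|_{\bar p,q,\omega}+\nu\|f\|_{\bar p,q,\omega}\big)\tag{1.7}$$
*in each of the following cases:*

*(a) $\Omega$ is as in Theorem 1.2 and $\nu^2=|\mu|+R_0^{-2}$;*

*(b) $\Omega$ is $C^1$ at a scale $R\ge1$ and $\nu^2=|\mu|\ge R^{-2}$. In a half-space this allows every $\mu$.*

*The constant depends on $\theta$ and on the quantities listed in Theorem 1.2, but not on $\mu$, $R_0$ or $R$.*

**Remark 1.5.** Theorems 1.2 and 1.4(a) are the bounded cases of [17, Theorems 1.2, 1.4 and 1.5]. Two assertions made there fail already for the Laplacian (Section 6.2).

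- The constant is said to depend on $\Omega$ only through its Lipschitz constant. Some quantitative $C^1$ information, such as $\varrho$, is needed.
- The estimates are claimed for all unbounded $C^1$ domains, including exterior ones. In fact (H) cannot be dropped from Theorem 1.3(a), and the range of $q$ in Theorem 1.3(b) is sharp.

Constant matrices are admissible ensembles, so (H) is necessary on any domain where the weighted theorem holds for all ensembles. We make no claim about unbounded domains beyond Theorems 1.3 and 1.4(b).

**Remark 1.6.** Two methods are used in the literature.

(i) Duerinckx and Otto [5] combine quenched large-scale regularity [1, 9] with repeated use of Shen's real-variable lemma. Locally averaged estimates on bounded domains were obtained with this lemma in [16], and it is also used in the recent parabolic work [7].

(ii) Josien and Otto [12] combine sharp bounds on massive correctors and flux correctors, a two-scale expansion, a splitting into high and low frequencies, and real and complex interpolation. The proof in [17] follows this route and uses Shen's lemma at the boundary.

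The proof below quotes only standard facts on $A_q$ weights, including extrapolation, and the classical theory of constant coefficients in a half-space. It quotes no result from homogenization and does not use the homogenized matrix.

**Remark 1.7.** The points that appear to be new are the inequality between consecutive scales (Proposition 4.3), its iteration, and the duality argument that removes the local averages (Proposition 3.1). The following ideas are borrowed.

- Testing with the Hodge projection of a weighted gradient goes back to Iwaniec and Sbordone [11].
- Lemma 4.2 combines Tartar's oscillating test functions (compare [12, Section 2.1]) with the spectral gap and hole-filling argument for massive correctors, as in [9].
- Paying for the loss of stochastic integrability with a small homogenization error is the guiding idea of [12]. Freezing the coefficients on balls of random radius is also from [12, 17].
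- For periodic coefficients and $A_1$ weights, Shen [14] reduced weighted estimates to constant coefficients by a real-variable method.

### 1.2 Organization of the paper

Section 2 collects the classical tools. Section 3 reduces (1.5) to an estimate for local averages. Section 4 proves that estimate and concludes the proofs of Theorems 1.2 and 1.3(a). The rest is not needed for the main theorem: Section 5 treats the resolvent, and Section 6 contains the exterior domains and the counterexamples.

### 1.3 Notations

1. *Estimates.* The symbols $\lesssim$ and $\sim$ allow constants with the dependence stated in the theorems. A weight enters a constant only through an upper bound for its characteristic $[\omega]_{A_q}=\sup_B(\omega)_B(\omega')_B^{q-1}$, where $q'=q/(q-1)$ and $\omega'=\omega^{1-q'}$.
2. *Averages.* For a ball $B$, $r_B$ is its radius, $tB$ its concentric dilate, and $(h)_B$ the mean of $h$ on $B$. We put
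$$S_sh(x)=(h)_{B_s(x)},\qquad[h]_s=(S_s|h|^2)^{1/2},\qquad\|h\|_w=\Big(\int|h|^2w\Big)^{1/2}.$$
The Hardy–Littlewood maximal operator is $\mathcal M$.
3. *Functions.* Functions on $\Omega$ are extended by zero, and $a^*$ is the transpose of $a$. We fix an even $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$, $\eta(0)>0$ and $\int\eta=1$, and put $\eta_s=s^{-d}\eta(\cdot/s)$.

## 2 Preliminaries

Testing the equations for $T_af$ and $T_{a^*}g$ gives
$$\|T_af\|_{L^2}\lesssim\|f\|_{L^2(\Omega)},\qquad\int g\cdot T_af=\int f\cdot T_{a^*}g.\tag{2.1}$$

If $\omega\in A_q$, then $\omega'\in A_{q'}$, $\mathcal M$ is bounded on $L^q(\omega)$, and $[\min(\omega,n)]_{A_q}\le C_q[\omega]_{A_q}$; see [10, Chapter 7]. Also, $[w]_{A_2}$ is the best constant in
$$w(B)\,(|h|)_B^2\le[w]_{A_2}\int_B|h|^2w.\tag{2.2}$$
This gives the doubling property $w(tB)\le t^{2d}[w]_{A_2}w(B)$ for $t\ge1$. Since (2.2) is linear in $w$, adding a positive constant to $w$ or averaging its translates does not increase $[w]_{A_2}$. Consequently, for every $r>0$, the weight $W=\eta_r*w$ satisfies
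$$[W]_{A_2}\le[w]_{A_2},\qquad W\sim S_rw,\qquad|\nabla W|\lesssim W/r.\tag{2.3}$$
By Fubini's theorem,
$$\|[h]_s\|_w=\|h\|_{S_sw}.\tag{2.4}$$

**Lemma 2.1** (Rubio de Francia's extrapolation; see [6, Theorem 3.1]). *Let $G,H\ge0$ be measurable and $1<q_0,q<\infty$. Suppose that $\|G\|_{L^{q_0}(w)}\le N([w]_{A_{q_0}})\|H\|_{L^{q_0}(w)}$ for all $w\in A_{q_0}$, with $N$ nondecreasing. Then $\|G\|_{L^q(\omega)}\le N'([\omega]_{A_q})\|H\|_{L^q(\omega)}$ for all $\omega\in A_q$. The nondecreasing function $N'$ depends only on $d,N,q_0,q$, and can be chosen locally uniformly in $q_0,q$.*

**Lemma 2.2.** *Let $G,H$ be random fields such that, almost surely, $\|G\|_w\le N([w]_{A_2})\|H\|_w$ for all $w\in A_2$, with $N$ deterministic and nondecreasing. Then $\|G\|_{p,q,\omega}\lesssim\|H\|_{p,q,\omega}$ for $1<p,q<\infty$ and $\omega\in A_q$, locally uniformly in $p$. In particular, $\mathcal M$ is bounded in these norms.*

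*Proof.* Extrapolate from $2$ to $p$, raise to the power $p$ and take the expectation. Then extrapolate the pair $(\langle|G|^p\rangle^{1/p},\langle|H|^p\rangle^{1/p})$ from $p$ to $q$. ∎

Let $\mathbb H$ be a half-space or $\mathbb R^d$, and let $b$ be a constant elliptic matrix. We use two classical facts.

First, (H) holds on $\mathbb H$. For a scalar equation this follows from the weighted bound for singular integrals [4], by a linear change of variables and odd reflection. For systems, [3, Theorem 2.5] gives the inequality in (H) on a ball. It is invariant under translations and dilations, and $\mathbb H$ is an increasing union of balls.

Second, if $v\in H^1(2B)$ vanishes outside $\mathbb H$ and $\nabla\cdot b\nabla v=0$ in $2B\cap\mathbb H$, then $\sup_B|\nabla v|\lesssim(|\nabla v|)_{2B}$; see [8].

**Lemma 2.3.** *Let $v\in H^1(2B)$ vanish outside $\mathbb H$ and solve $-\nabla\cdot b\nabla v=\nabla\cdot f$ in $2B\cap\mathbb H$. Then, for $w\in A_2$,*
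$$\int_B|\nabla v|^2w\lesssim\int_{2B}|f|^2w+w(B)\,(|\nabla v|)_{2B}^2.$$

*Proof.* Let $v_1$ solve the Dirichlet problem on $\mathbb H$ with datum $1_{2B}f$. Apply the first fact to $v_1$ and the second to $v-v_1$, and bound $w(B)(|\nabla v_1|)_{2B}^2$ by (2.2). ∎

## 3 Annealed estimates at small scales

In this section $\Omega$ is $C^1$ at scale $\ell$, the field $a$ satisfies (1.1) and is locally Hölder continuous, and
$$K(x)=1+\ell\,[a]_{C^{0,\sigma}(B_\ell(x))}^{1/\sigma}.$$

**Proposition 3.1.** *Suppose that $\sup_x\langle K(x)^m\rangle<\infty$ for every $m$. Fix $1<q<\infty$ and $\omega\in A_q$, and assume that*
$$\|[T_{a^*}g]_\ell\|_{m,q',\omega'}\lesssim\|[g]_\ell\|_{\bar m,q',\omega'}\tag{3.1}$$
*for all $1<m<\bar m<\infty$ and all random $g\in L^2$. Then (1.5) holds for all $1<p<\bar p<\infty$. The scale $\ell$ affects the constant only through the moments of $K$ and the constants in (3.1).*

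**Lemma 3.2.** *If $\nabla u=T_af$ and $w\in A_2$, then*
$$\|\nabla u\|_w\lesssim\big\||f|+K^dS_\ell|\nabla u|\big\|_w.$$

*Proof.* By monotone convergence we may assume that $w$ is bounded. Let
$$\rho(x)=\sup\big\{t\le\ell:\ t^\sigma[a]_{C^{0,\sigma}(B_t(x))}\le1\big\}.$$
Then $\rho\ge\ell/K$. The function $\rho$ is $1$-Lipschitz, because the defining condition passes from a ball to every ball inside it. For $\tau\in(0,1)$, to be fixed below, put $\varepsilon=\frac18\min\{\frac12,\tau^{1/\sigma},\varrho(\tau)\}$.

**Step 1.** *The estimate on one ball.* Let $B=B_{\varepsilon\rho(x)}(x)$. We claim that, with a constant independent of $\tau$,
$$\int_B|\nabla u|^2w\lesssim\int_{8B}\big(\tau^2|\nabla u|^2+|f|^2\big)w+w(B)\,(|\nabla u|)_{8B}^2.\tag{3.2}$$
On $8B$ we have $|a-a(x)|\le\tau$. If $8B$ misses $\partial\Omega$, then either $u=0$ there, or (3.2) is Lemma 2.3 with $b=a(x)$ and datum $f+(a-b)\nabla u$.

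Otherwise, flatten the boundary by $\Phi(y)=(y',y_d-\varphi(y'))$. This map preserves volume, $\Phi^{\pm1}$ are $2$-Lipschitz, and $|\nabla\Phi-I|\le\tau$. Hence $v=u\circ\Phi^{-1}$ solves an equation with the constant matrix $a(x)$ and a datum bounded by $C(|f|+\tau|\nabla u|)\circ\Phi^{-1}$. Moreover $[w\circ\Phi^{-1}]_{A_2}\le C_d[w]_{A_2}$. Now apply Lemma 2.3 on $B'=B_{2r_B}(\Phi(x))$, noting that $\Phi(B)\subset B'$ and $2B'\subset\Phi(8B)$.

**Step 2.** *Summation.* On $8B$ we have $\frac12\rho(x)\le\rho\le\frac32\rho(x)$. For $y\in B$ we also have $8B\subset B_\ell(y)$, so
$$(|\nabla u|)_{8B}\lesssim\varepsilon^{-d}K(y)^dS_\ell|\nabla u|(y).$$
By Vitali's lemma, countably many such balls $B_i$ cover $\mathbb R^d$ with the $\frac15B_i$ disjoint. The balls $8B_i$ that contain a given point have comparable radii, so their number is at most $C_d$. Sum (3.2) over $i$, and fix $\tau$ so small that the term $\tau^2\|\nabla u\|_w^2$ is absorbed. ∎

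**Proof of Proposition 3.1.** Fix $p<p_1<\bar p$. Lemmas 3.2 and 2.2, followed by Hölder's inequality in probability, give
$$\|T_af\|_{p,q,\omega}\lesssim\|f\|_{p,q,\omega}+\|S_\ell|T_af|\|_{p_1,q,\omega}.\tag{3.3}$$
We bound the last term by duality. Let $h\ge0$ be a bounded random field with bounded support and $\|h\|_{p_1',q',\omega'}\le1$. Put $g=(S_\ell h)\,T_af/|T_af|$, with $g=0$ where $T_af=0$. By (2.1),
$$\Big\langle\int h\,S_\ell|T_af|\Big\rangle=\Big\langle\int f\cdot T_{a^*}g\Big\rangle\le\|f\|_{\bar p,q,\omega}\|T_{a^*}g\|_{\bar p',q',\omega'}.$$
Pointwise, $|g|+[g]_\ell\lesssim\mathcal Mh$ and $S_\ell|T_{a^*}g|\le[T_{a^*}g]_\ell$. Take $\bar p'<m<p_1'$. Then (3.3), applied to $a^*$, and (3.1) yield
$$\|T_{a^*}g\|_{\bar p',q',\omega'}\lesssim\|g\|_{\bar p',q',\omega'}+\|[T_{a^*}g]_\ell\|_{m,q',\omega'}\lesssim\|\mathcal Mh\|_{p_1',q',\omega'}\lesssim1.$$
Taking the supremum over $h$ completes the proof. ∎

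## 4 Annealed estimates at large scales

**Theorem 4.1.** *Let $a$ be stationary and satisfy (1.1) and (1.2), and let $\Omega$ satisfy (T) and (H). For $1<p<\bar p<\infty$, $1<q<\infty$ and $\omega\in A_q$,*
$$\|[T_af]_1\|_{p,q,\omega}\lesssim\|[f]_1\|_{\bar p,q,\omega}.\tag{4.1}$$

### 4.1 Averages of the flux

At scale $s$, the averaged flux of a solution is close to a constant matrix times its averaged gradient. We let this matrix depend on $s$, and any positive rate will do.

**Lemma 4.2.** *There is $\beta=\beta(d,\lambda)>0$ with the following property. For each $s\ge1$ there are a deterministic constant matrix $b$ and a random field $\delta_s$ with*
$$0\le\delta_s\lesssim1,\qquad\sup_x\langle\delta_s(x)^m\rangle^{1/m}\lesssim m\,s^{-\beta}\quad\text{for all }m\ge2,\tag{4.2}$$
*such that every solution of $-\nabla\cdot a\nabla u=\nabla\cdot f+h$ in a ball $B_s(x)$ satisfies, at the point $x$,*
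$$\big|\eta_s*\big((a-b)\nabla u\big)\big|\lesssim\delta_s\big([\nabla u]_s+s[h]_s\big)+[f]_s.\tag{4.3}$$
*The matrix $b$ satisfies (1.1) with $\lambda^3$ in place of $\lambda$, and is symmetric if $a$ is. The constants depend only on $d,\lambda,\lambda_1$.*

The term $h$ is needed only in Section 5.

*Proof.* **Step 1.** *The massive corrector.* For a unit vector $e$, let $\phi$ solve
$$s^{-2}\phi-\nabla\cdot a^*(e+\nabla\phi)=0\quad\text{in }\mathbb R^d.\tag{4.4}$$
Put $\gamma=\exp(-c|\cdot-x|/s)$ with $c=c(\lambda)$ small. Testing with $\gamma v$ gives a coercive form on $H^1(\gamma\,dy)$, a space that does not depend on $x$. The Lax–Milgram lemma provides a unique solution in this space, and shows that
$$[(\phi/s,\nabla\phi)]_s\lesssim1\quad\text{everywhere}.\tag{4.5}$$
The solution depends smoothly on $a\in L^\infty$, and is stationary by uniqueness. Define
$$b^*e=\langle a^*(e+\nabla\phi)\rangle,\qquad j=a^*(e+\nabla\phi)-b^*e,\qquad J=(\phi/s,\,j).$$
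Derivatives of stationary fields have mean zero. Since $\nabla\cdot j=s^{-2}\phi$, we get $\langle J\rangle=0$ and $\langle\nabla\phi\rangle=0$. If $\tilde\phi$ is the corrector for $\tilde e$, the same remark applied to $\nabla\cdot(\tilde\phi\,a^*(e+\nabla\phi))$ gives
$$\tilde e\cdot b^*e=\big\langle(\tilde e+\nabla\tilde\phi)\cdot a^*(e+\nabla\phi)+s^{-2}\tilde\phi\phi\big\rangle.$$
Thus $b$ is symmetric if $a$ is. Moreover $e\cdot b^*e\ge\lambda\langle|e+\nabla\phi|^2\rangle\ge\max\{\lambda,\lambda^3|b^*e|^2\}$, which gives the bounds on $b$.

Next let $I(t)=\int_{B_t(x)}|e+\nabla\phi|^2$. Apply Caccioppoli's inequality to $e\cdot y+\phi(y)$, subtracting its mean on $B_{2t}(x)\setminus B_t(x)$. With Poincaré's inequality and (4.5), this gives
$$I(t)\le C\big(I(2t)-I(t)\big)+Ct^2s^{d-2}\qquad(2t\le s).$$
Hence $I(t)\le\vartheta I(2t)+t^2s^{d-2}$ for some $\vartheta\in(\frac12,1)$. Iterating from $t=1$ and using $I(s)\lesssim s^d$, we obtain
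$$[e+\nabla\phi]_1^2\lesssim s^{d-2\alpha},\qquad2\alpha=\log_2(1/\vartheta)>0.\tag{4.6}$$

**Step 2.** *Concentration.* Let $g=(g_0,g_1)\in L^2$ be deterministic with compact support, and put $X=\int g\cdot J$. This variable is bounded and has mean zero. Under a compactly supported variation $\dot a$ of $a$, the variation $\dot\phi\in H^1(\mathbb R^d)$ solves
$$s^{-2}\dot\phi-\nabla\cdot a^*\nabla\dot\phi=\nabla\cdot\dot a^*(e+\nabla\phi).$$
Let $v\in H^1(\mathbb R^d)$ solve $s^{-2}v-\nabla\cdot a(\nabla v+g_1)=-g_0/s$, so that $\|\nabla v\|_{L^2}\lesssim\|g\|_{L^2}$. Testing each of these equations with the solution of the other gives
$$\dot X=\int(g_1+\nabla v)\cdot\dot a^*(e+\nabla\phi).$$
By the Cauchy–Schwarz inequality and (4.6),
$$\int\Big(S_1\Big|\frac{\partial X}{\partial a}\Big|\Big)^2\le\sup[e+\nabla\phi]_1^2\int|g_1+\nabla v|^2\le Cs^{d-2\alpha}\|g\|_{L^2}^2=:L^2.$$
For even $m$, apply (1.2) to $X^m$:
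$$\langle X^{2m}\rangle\le\langle X^m\rangle^2+\lambda_1m^2L^2\langle X^{2m-2}\rangle.$$
By Hölder's inequality, $x_m=\langle X^m\rangle^{2/m}$ therefore satisfies $x_{2m}\le x_m+\lambda_1m^2L^2$. Since $x_2\le\lambda_1L^2$, we get $\langle|X|^m\rangle^{1/m}\lesssim mL$ for all $m\ge2$.

Put $\beta=2\alpha/(d+2)$ and $\varepsilon=s^{-\beta}$. When $X$ is a component of $\eta_{\varepsilon s}*J(y)$, we have $L\sim s^{-\alpha}\varepsilon^{-d/2}=\varepsilon$. By Minkowski's inequality and (4.5), the field
$$\delta_s=\varepsilon+\sum_e[\eta_{\varepsilon s}*J]_s$$
satisfies (4.2). Here $e$ runs through the standard basis.

**Step 3.** *Proof of (4.3).* Let $B=B_s(x)$; all local averages are taken at $x$. Mollification at scale $\varepsilon s$ changes a function in $L^2$ by at most $\varepsilon s$ times its gradient. With (4.5) and Poincaré's inequality, this gives
$$[\phi]_s\lesssim s\delta_s,\qquad|(\Psi\cdot J)_B|\lesssim s\delta_s[\nabla\Psi]_s\quad\text{for }\Psi\in H_0^1(B).\tag{4.7}$$
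Let $\chi=\eta_s(x-\cdot)$, and assume without loss that $(u)_B=0$. We have $e\cdot(a-b)\nabla u=j\cdot\nabla u-\nabla\phi\cdot a\nabla u$. Using $\nabla\cdot j=s^{-2}\phi$ in the first term, and testing the equation for $u$ with $\chi\phi$ in the second, we find
$$\int\chi\,e\cdot(a-b)\nabla u=-\int u\,(\chi/s,\nabla\chi)\cdot J+\int\phi\,(\nabla\chi\cdot a\nabla u-\chi h)+\int\nabla(\chi\phi)\cdot f.$$
For the first integral use (4.7) with $\Psi=|B|\,u\,(\chi/s,\nabla\chi)$, which satisfies $s[\nabla\Psi]_s\lesssim[\nabla u]_s$. The second is bounded by the first half of (4.7), and the third by (4.5). ∎

### 4.2 From one scale to the next

**Proposition 4.3.** *Under the assumptions of Theorem 4.1, let $\nabla u=T_af$. For all $s\ge1$ and $w\in A_2$, with a deterministic constant independent of $s$,*
$$\|[\nabla u]_s\|_w\lesssim\big\|[\delta_s]_s[\nabla u]_{2s}+s^{d/2}[f]_1\big\|_w.\tag{4.8}$$

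*Proof.* Both functions in (4.8) lie in $L^2$. So we may assume that $w$ and $1/w$ are bounded: replace $w$ by $\min(w,k)+1/l$, and let first $l$ and then $k$ tend to infinity.

Let $n$ be a large integer, and put
$$r=8^ns,\qquad W=\eta_r*w,\qquad E=\|\nabla u\|_W.$$
Until $n$ is fixed in Step 4, no constant depends on it. Let $b$ be the matrix of Lemma 4.2.

**Step 1.** *The test function.* Define
$$\nabla\psi=-T_{b^*}(Wb^*\nabla u),\qquad Y=W\nabla u-\nabla\psi.$$
Then $b^*Y\perp V$, and in particular $\int Y\cdot b\nabla u=0$. By (H) for the weight $1/W$,
$$\|\nabla\psi\|_{1/W}+\|Y\|_{1/W}\lesssim E.$$
Testing (1.4) with $\psi$ gives
$$\lambda E^2\le\int W\nabla u\cdot a\nabla u=-\int\nabla\psi\cdot f+\int Y\cdot(a-b)\nabla u.\tag{4.9}$$
We show that $Y$ is small near the boundary and varies slowly away from it, so that Lemma 4.2 applies to the last integral.

**Step 2.** *$Y$ is small near the boundary.* Let $O_t=\{x:\operatorname{dist}(x,\mathbb R^d\setminus\Omega)<t\}$. For $\nabla v\in V$ and $t\le r$,
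$$\|1_{O_t}v\|_{W^{\pm1}}\lesssim t\,\|\nabla v\|_{W^{\pm1}}.\tag{4.10}$$
Indeed, $O_t\cap\Omega$ is covered with bounded overlap by balls of radius $2t$ centred on $\partial\Omega$. On each of them Poincaré's inequality holds by (T), and $W$ is comparable to a constant by (2.3).

The $n$ layers $O_{2t}\setminus O_t$ with $t=2^is$, $n\le i<2n$, are disjoint. We can therefore fix one such $t$ with
$$\|1_{O_{2t}\setminus O_t}Y\|_{1/W}\lesssim n^{-1/2}E.$$
Note that $s/t\le2^{-n}$ and $2t/r\le2^{-n}$. Choose $0\le\chi\le1$ equal to $1$ on $O_t$ and to $0$ outside $O_{2t}$, with $|\nabla\chi|\le1/t$. (If $\Omega=\mathbb R^d$, then $\chi=0$.)

Put $z=u-\psi/W$. By (4.10) and approximation of $u$ and $\psi$, the field
$$\nabla(\chi z)=\chi Y/W+\chi\psi\nabla W/W^2+z\nabla\chi$$
belongs to $V$, so it is orthogonal to $b^*Y$. By (4.10),
$$\|\chi\psi\nabla W/W^2\|_W\lesssim(t/r)E,\qquad\|z\nabla\chi\|_W\lesssim E.$$
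Since $\nabla\chi$ vanishes outside the chosen layer, ellipticity of $b$ gives
$$\|\chi Y\|_{1/W}^2\le\int\chi|Y|^2/W\lesssim(t/r+n^{-1/2})E^2\lesssim n^{-1/2}E^2.\tag{4.11}$$

**Step 3.** *$Y$ varies slowly in the interior.* We have
$$\nabla\cdot b^*Y=0\ \text{ in }\Omega,\qquad\nabla\wedge Y=\nabla W\wedge\nabla u.$$
Let $\Theta=(1-\chi)Y$ and $Z=W^{-1/2}\Theta\in L^2(\mathbb R^d)$. By the product rule and (2.3), both $\nabla\cdot b^*Z$ and $\nabla\wedge Z$ have $L^2(\mathbb R^d)$ norm $\lesssim E/t$. Splitting $\hat Z(\xi)$ into its components along $\xi$ and orthogonal to $\xi$ shows that
$$|\xi||\hat Z|\lesssim|\xi\cdot b^*\hat Z|+|\xi\wedge\hat Z|.$$
Hence $\|\nabla Z\|_{L^2}\lesssim E/t$, and so $\|\nabla\Theta\|_{1/W}\lesssim E/t$. As $W$ is comparable to a constant on balls of radius $s$, it follows that $\|\Theta-\eta_s*\Theta\|_{1/W}\lesssim(s/t)E$. With (4.11),
$$\|Y-\eta_s*\Theta\|_{1/W}\lesssim n^{-1/4}E.\tag{4.12}$$

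**Step 4.** *Absorption.* If $\Theta(x)\ne0$, then $B_s(x)\subset\Omega$. Thus (4.3) gives
$$\Big|\int(\eta_s*\Theta)\cdot(a-b)\nabla u\Big|=\Big|\int\Theta\cdot\eta_s*\big((a-b)\nabla u\big)\Big|\lesssim E\,\big\|\delta_s[\nabla u]_s+[f]_s\big\|_W.$$
Insert this and (4.12) into (4.9). Since $\|[f]_s\|_W\sim\|f\|_W$, we obtain
$$E\lesssim n^{-1/4}E+\|\delta_s[\nabla u]_s\|_W+\|f\|_W.$$
Fix $n$ so large that the first term on the right is absorbed. By doubling, we now have $W\sim S_sw\lesssim s^dS_1w$. So (4.8) follows from (2.4) and the pointwise bound $[\delta_s[\nabla u]_s]_s\le2^{d/2}[\delta_s]_s[\nabla u]_{2s}$. ∎

### 4.3 Iteration

**Proof of Theorem 4.1.** Multiplying $f$ by the indicator of the event $\{\|f\|_{L^2}\le k\}$ and letting $k\to\infty$, we may assume that $\|f\|_{L^2}$ is a bounded random variable. By Lemma 2.1 it suffices to treat $q=\max\{2,\bar p\}$. By truncation we may assume that $\omega$ is bounded.

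For $k\ge0$ define
$$\frac1{p_k}=\frac1{\bar p}+\frac1{k+1}\Big(\frac1p-\frac1{\bar p}\Big),\qquad\frac1{m_k}=\frac1{p_k}-\frac1{p_{k+1}},\qquad U_k=\|[\nabla u]_{2^k}\|_{p_k,q,\omega}.$$
Then $p_0=p$, $p_k\in[p,\bar p]$ and $2\le m_k\lesssim(k+1)^2$. The sequence $U_k$ is bounded, because $p_k\le q$ and $\int[\nabla u]_s^q\lesssim\|\nabla u\|_{L^2}^q$ for $s\ge1$.

Apply Lemma 2.2 to (4.8) with $s=2^k$ and stochastic exponent $p_k$. Then use Hölder's inequality in probability. By Minkowski's inequality, $[\delta_s]_s$ obeys the moment bound (4.2), so
$$U_k\le\theta_kU_{k+1}+C\,2^{kd/2}\|[f]_1\|_{\bar p,q,\omega},\qquad\theta_k=C(k+1)^22^{-\beta k},$$
with $C$ independent of $k$. Since $\theta_k\to0$ and $U_k$ is bounded, iteration yields
$$U_0\le C\sum_{k\ge0}\theta_0\cdots\theta_{k-1}\,2^{kd/2}\;\|[f]_1\|_{\bar p,q,\omega}.$$
The series converges by the ratio test. ∎

**Proof of Theorems 1.2 and 1.3(a).** Suppose that $\Omega$ is $C^1$ at scale $1$ and satisfies (T) and (H). Theorem 4.1, applied to $a^*$, gives (3.1) with $\ell=1$. The moments of $K$ are bounded by (1.3) and stationarity, so Proposition 3.1 gives (1.5). By Section 2 this includes half-spaces and $\mathbb R^d$.

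It remains to check (T) and (H) for a bounded $C^1$ domain, with constants independent of $R_0$. For $t\le\varrho(\frac12)R_0$, condition (T) follows from the graph representation. It extends to $t\le2R_0$ with a smaller constant, and it is clear for $t>2R_0$.

For (H), let $b$ be constant and $w\in A_2$. By doubling, $S_{R_0}w$ is comparable to a constant on $\Omega$. Thus (2.1) and (2.4) give
$$\|[T_{b^*}g]_{R_0}\|_w\lesssim\|[g]_{R_0}\|_w.$$
By Lemma 2.2, (3.1) holds for $a=b$ and $\ell=R_0$. Here $K=1$, and Proposition 3.1 with $q=2$ and deterministic $f$ gives (H). ∎

## 5 Resolvent estimates

**Proof of Theorem 1.4.** In case (a), put $R=R_0$. Let
$$\kappa=|\mu|^{1/2},\quad\zeta=\mu/|\mu|,\quad Du=(\kappa u,\nabla u),\quad F=(-g/\kappa,f),\quad\mathbf a=\operatorname{diag}(\zeta,a).$$
With a bilinear dot product, (1.6) reads $\int D\varphi\cdot(\mathbf aDu+F)=0$ for all $\varphi\in H_0^1(\Omega)$. The assumptions on $\mu$ give
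$$\operatorname{Re}\big(\zeta^{-1/2}\,\bar\xi\cdot\mathbf a\xi\big)\gtrsim|\xi|^2.\tag{5.1}$$
Hence the operator $T_{\mathbf a}F=Du$ satisfies (2.1). We claim that
$$\|Du\|_{p,q,\omega}\lesssim\|F\|_{\bar p,q,\omega}.\tag{5.2}$$

The proofs of Proposition 3.1 and Theorem 4.1 use the equation only through (2.1), Lemma 3.2 and Proposition 4.3. (In the former, the dual datum becomes $(S_\ell h)\overline{Du}/|Du|$.) So we extend those two statements to the pair $(Du,F)$. We use the standard Riesz potential bounds, valid on any ball $B$:
$$|\nabla\Delta^{-1}(1_Bh)|\lesssim r_B\mathcal M(1_Bh),\qquad|v-(v)_B|\lesssim r_B\mathcal M(1_B\nabla v).\tag{5.3}$$
From now on $h=g-\mu u$, so that $|h|\le\kappa(|F|+|Du|)$.

**Step 1.** *Lemma 3.2 holds for $\ell\le\ell_0:=\min\{R,1/\kappa\}$.* The balls in its proof satisfy $\kappa r_B\le\tau$. On $8B\cap\Omega$, the function $u$ solves the equation in (1.4) with datum $f+\nabla\Delta^{-1}(1_{8B}h)$. Apply (3.2) to this datum, and use (5.3) for $h$ and for $v=\kappa u$. This gives
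$$\int_B|Du|^2w\lesssim\int_{8B}\big(\tau^2|Du|^2+|F|^2\big)w+w(B)\,(|Du|)_{8B}^2.$$
The summation is unchanged.

**Step 2.** *Scales above $1/\kappa$.* Let $w$ be bounded and $W=\eta_r*w$. Testing with $W\bar u$ gives $\|Du\|_W\lesssim\|F\|_W+(\kappa r)^{-1}\|Du\|_W$. So there is $C_0\sim1$ such that
$$\|Du\|_W\lesssim\|F\|_W\qquad\text{if }\kappa r\ge C_0.\tag{5.4}$$
Taking $r=C_0/\kappa$, we get $\|[Du]_\ell\|_w\lesssim\|[F]_\ell\|_w$ for $\ell=1/\kappa$. In case (a) the same holds for $\ell=R_0$, as in Section 4.3. By truncation of the weight and Lemma 2.2, (3.1) therefore holds at scale $\ell_0$ in both cases.

If $\kappa\ge1$, then $\ell_0\le1$, and Proposition 3.1 proves (5.2). For every $\kappa$, the same proposition applied to constant coefficients proves (H) for $\mathbf b=\operatorname{diag}(\zeta,b)$, where $b$ is symmetric if $\zeta\ne1$.

**Step 3.** *Proposition 4.3 holds.* Let $r=8^ns$ and $E=\|Du\|_W$. If $\kappa r\ge C_0$, use (5.4). Assume now that $\kappa r<C_0$. Condition (T) is then needed only for radii at most $2C_0/\kappa$. It holds for all radii in case (a). In case (b) these radii are at most $2C_0R$, and it follows from Definition 1.1.

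Put $D\psi=-T_{\mathbf b^*}(W\mathbf b^*D\bar u)$ and $Y=(Y_0,Y_1)=WD\bar u-D\psi$. The identity in (4.9) becomes
$$\int WD\bar u\cdot\mathbf aDu=-\int D\psi\cdot F+\int Y_1\cdot(a-b)\nabla u,$$
and the left side has modulus $\gtrsim E^2$ by (5.1). With $z=u-\bar\psi/W$ we have
$$D(\chi z)=\chi\bar Y/W+\big(0,\ \chi\bar\psi\nabla W/W^2+z\nabla\chi\big),$$
so (4.11) follows as before, using (5.1) for $\mathbf b^*$.

Next put $\Theta=(1-\chi)Y_1$. In $\Omega$ we have $\nabla\cdot b^*Y_1=\zeta\kappa Y_0$, and $\kappa\lesssim1/t$. Hence the divergence and curl bounds are unchanged, and (4.12) holds for $Y_1$. Finally, the extra term in (4.3) satisfies $\delta_ss[h]_s\lesssim\delta_s[Du]_s+[F]_s$. None of the constants depends on $n$, so the absorption goes through.

Theorem 4.1 and Proposition 3.1 with $\ell=1$ now prove (5.2) for $\kappa<1$.

**Step 4.** *Conclusion.* Estimate (5.2) gives (1.7) whenever $\nu\sim\kappa$. What remains is case (a) with $\kappa R_0\le1$, where $\nu\sim1/R_0$. Apply (5.2) to the datum $F=(0,f+1_\Omega\nabla\Delta^{-1}g)$, which has the same solution. Since $|\nabla\Delta^{-1}g|\lesssim R_0\mathcal Mg$ and $|u|\lesssim R_0\mathcal M(\nabla u)$ on $\Omega$, (1.7) follows. ∎

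## 6 Appendix

### 6.1 Exterior domains

**Proof of Theorem 1.3(b).** Choose a ball $B$ of radius at least $2$ with $\mathbb R^d\setminus\Omega\subset\frac12B$, and normalize $\omega(B)=1$. The function $\gamma=(1+|x|)^{-\max\{2,d-1\}}$ has norm $\lesssim1$ in $L^q(\omega)$ and in $L^{q'}(\omega')$. For $d\ge3$ this is the condition on $q$. For $d=2$ it follows from $\gamma\lesssim\mathcal M1_B$.

Let $\chi$ be smooth, equal to $0$ on $\frac12B$ and to $1$ outside $B$. Then $\chi u$ solves (1.4) in $\mathbb R^d$ with datum
$$\tilde f=\chi f-u\,a\nabla\chi-\nabla\Delta^{-1}h,\qquad h=\nabla\chi\cdot(a\nabla u+f).$$
If $d=2$, logarithmic cut-offs show that $\nabla\chi\in V$, so $\int h=0$. In every dimension, Poincaré's inequality and the decay of the Newtonian potential therefore give
$$[\tilde f]_1\lesssim[f]_1+\gamma\,\|(f,\nabla u)\|_{L^2(B)}.$$
Also $[\nabla u]_1\lesssim[\nabla(\chi u)]_1+\gamma\|\nabla u\|_{L^2(B)}$, and $\|f\|_{L^2(B)}\lesssim\mathcal M[f]_1$ on $B$. For $p<p_1<\bar p$, Theorem 4.1 in $\mathbb R^d$ yields
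$$\|[T_af]_1\|_{p,q,\omega}\lesssim\|[f]_1\|_{p_1,q,\omega}+\big\langle\|T_af\|_{L^2(B)}^{p_1}\big\rangle^{1/p_1}.\tag{6.1}$$
The same holds for $(a^*,q',\omega')$. If $g$ is supported in $B$, that version and the energy estimate give
$$\|[T_{a^*}g]_1\|_{\bar p',q',\omega'}\lesssim\big\langle\|g\|_{L^2}^{p_1'}\big\rangle^{1/p_1'}.$$
Since $|\int g\cdot T_af|\le\int[f]_1[T_{a^*}g]_1$, duality bounds the last term of (6.1) by $C\|[f]_1\|_{\bar p,q,\omega}$. Thus (4.1) holds, and by symmetry it holds for $(a^*,q',\omega')$. Proposition 3.1 completes the proof. ∎

### 6.2 Counterexamples

In both examples $a=I$ and $f$ is deterministic. Both obstructions are classical; for the first, compare [13, 15].

**The exterior of a ball.** Let $d\ge3$, $q\ge d$, $\Omega=\{|x|>1\}$ and $h=1-|x|^{2-d}$. Since $q\ge d$, there are $\chi_L\in C_c^\infty(\mathbb R^d;[0,1])$, equal to $1$ on $B_L$, with $\|\nabla\chi_L\|_{L^q}\to0$ as $L\to\infty$. The function $u=\chi_Lh$ solves (1.4) with $f=\nabla((1-\chi_L)h)\in L^2$. We have $\|f\|_{L^q}\to0$, whereas $\nabla u=\nabla h$ on $B_L\cap\Omega$.

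So (1.5) fails for $q\ge d$ and, by (2.1), for $q\le\frac d{d-1}$. Taking $g=\mu u$ in (1.6) and letting $\mu\downarrow0$ shows that the resolvent estimate is not uniform in $\mu$ either.

**A rounded re-entrant corner.** Let $\Omega\subset\mathbb C$ be the image of $\{\operatorname{Re}z>1\}$ under $z\mapsto z^{3/2}$. It is bounded by a smooth Lipschitz graph of bounded curvature, so it is $C^1$ at scale $1$ and satisfies (T). Let $h+i\tilde h=z^{2/3}-1$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Take $\chi_L\in C_c^\infty(B_{2L})$ equal to $1$ on $B_L$, with $|\nabla\chi_L|\lesssim1/L$, and put
$$u=\chi_Lh,\qquad f=\tilde h\nabla^\perp\chi_L-h\nabla\chi_L.$$
Then $\nabla u+f=\nabla^\perp(\chi_L\tilde h)$, so (1.4) holds. For $q>6$ we have $\|f\|_{L^q}\lesssim L^{2/q-1/3}\to0$, while $\nabla u=\nabla h$ on $B_L\cap\Omega$. Thus (1.5) fails on $\Omega$.

The same pair $(u,f)$ solves (1.4) in any bounded smooth domain that agrees with $\Omega$ in $B_{3L}$. Every such domain has Lipschitz constant at most $1$ in the sense of [17, Definition 1.1], where the charts may be arbitrarily small. Hence the Lipschitz constant alone does not control the constant in (1.5).
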